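\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title[Finiteness of K\"ahler-Einstein group compactifications]{A short proof of the finiteness of K\"ahler-Einstein $\mathbb Q$-Fano compactifications of a semisimple group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of the theorem of Y. Li and Z. Li that a semisimple group $G$ has only finitely many $\mathbb Q$-Fano compactifications with (singular) K\"ahler-Einstein metrics. On such a compactification the Haar form of $G$ has poles of order at most $\dim G+1$, and any bound on these orders leaves only finitely many compactifications. The proof uses no polytopes, barycenters or test configurations.
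\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a connected complex reductive group of dimension $n$. By a \emph{$G$-compactification} we mean a normal projective variety $M$ containing $G$ as a dense open subset, such that the action of $G\times G$ by left and right translations extends to $M$. It is \emph{$\mathbb Q$-Fano} if $-K_M$ is $\mathbb Q$-Cartier and ample. Compactifications are counted up to $G\times G$-equivariant isomorphism.

K\"ahler-Einstein metrics on these varieties are usually studied through the moment polytope $P_+$ and its weighted barycenter $\mathbf b(P_+)$. Delcroix \cite{Del} proved that a smooth Fano $G$-compactification carries such a metric exactly when
\begin{align}\label{bary}
\mathbf b(P_+)\in2\rho+\Xi.
\end{align}
Here $2\rho$ is the sum of the positive roots and $\Xi$ is the relatively open cone which they span. Li-Tian-Zhu \cite{LTZ} extended the criterion to $\mathbb Q$-Fano compactifications with fine polytope and applied it to $SO_4(\mathbb C)$. By sharpening one of their estimates, Y. Li and Z. Li obtained the following result \cite[Theorem 1.2]{LL}.

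\begin{theo}\label{main}
Let $G$ be semisimple. Then only finitely many $\mathbb Q$-Fano $G$-compactifications admit a (singular) K\"ahler-Einstein metric.
\end{theo}

\begin{rem}
The statement fails for a two-dimensional torus \cite[Remark 1.3]{LL}. Below, semisimplicity is used twice: $G$ has no nontrivial character, and every dominant weight is a non-negative combination of the fundamental weights.
\end{rem}

The proof in \cite{LL} relies on the description of compactifications by polytopes, Brion's formula for $-K_M$ \cite{Br89}, the Alexeev-Katzarkov formula for Futaki invariants \cite{AK} and Berman's K-stability theorem \cite{Ber}. With these in hand, it estimates $\mathbf b(P_+)$ by cutting $P_+$ into three pieces. Later, in \cite{LL2}, the necessity of \eqref{bary} was also derived from the Ding functional, after reduction to convex functions on the polytope.

We keep the plan of \cite{LL}, which is to attach an integer to $M$ and then bound it, but we use none of the results just listed. Our integer $a(M)$ is the largest order of a pole of the Haar form of $G$ on $M$. Theorem \ref{main} follows from two statements:
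\begin{itemize}
\item[(1)] for each $k$, only finitely many $M$ have $a(M)\leq k$ (Proposition \ref{finite});
\item[(2)] if $M$ is K\"ahler-Einstein, then $a(M)\leq n+1$ (Proposition \ref{bound}).
\end{itemize}
Apart from textbook material, the only input is that a K\"ahler-Einstein metric minimizes the Ding functional. This holds on every $\mathbb Q$-Fano variety.

The separate ingredients have precedents. Lemma \ref{valuation} is a standard fact of Luna-Vust theory \cite{LV}. Lemma \ref{two-rho} is a weak form of Brion's formula, and the use of wedge products of vector fields in it goes back to \cite{Br97} (see also \cite{GH}). Statement (2) is a special case of the bound $\alpha(M)\geq\frac1{n+1}$ due to Fujita-Odaka and, independently, Y. Liu \cite[Theorem 3.5]{FO}. We give direct proofs of all three. The contribution of this note is the observation that they suffice.

Section 2 fixes notation. Statements (1) and (2) are proved in Sections 3 and 4, and Section 5 makes the bound explicit for $SO_4(\mathbb C)$.

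\section{Preliminary}
From now on $G$ is semisimple and $M$ is a $\mathbb Q$-Fano $G$-compactification.\footnote{It is enough to assume that the action is holomorphic. It is linear in a pluri-anticanonical embedding, and holomorphic representations of $G\times G$ are algebraic.}

\subsection{Matrix coefficients}
Fix a maximal torus of $G$ and a set $\Phi_+$ of positive roots. Write $\mathfrak X_+$ for the monoid of dominant characters of the torus. For $\lambda\in\mathfrak X_+$, let $V_\lambda$ be the irreducible representation of highest weight $\lambda$, and let $E_\lambda\subset\mathbb C[G]$ be the span of its matrix coefficients. The algebraic Peter-Weyl theorem \cite[Section 4.2]{GW} states that
\begin{align}\label{PW}
\mathbb C[G]=\bigoplus_{\lambda\in\mathfrak X_+}E_\lambda,
\end{align}
and that the $E_\lambda$ are irreducible, pairwise non-isomorphic $G\times G$-modules. In any finite-dimensional representation $V$, a highest weight vector $x$ of weight $\lambda$ generates a copy of $V_\lambda$. Hence
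\begin{align}\label{coefficient}
\big(g\mapsto\eta(gx)\big)\in E_\lambda\quad\text{for all }\eta\in V^*.
\end{align}

\subsection{Boundary divisors of group compactifications}
A \emph{boundary divisor} is a prime divisor $D$ of $M$ contained in $M\setminus G$. It is a component of $M\setminus G$, so it is stable under the connected group $G\times G$.

Choose a basis $\xi_1,\dots,\xi_n$ of $\mathfrak g$ whose first $d=|\Phi_+|$ members are root vectors for the positive roots. The flows $g\mapsto\exp(t\xi_i)g$ and $g\mapsto g\exp(t\xi_i)$ extend to $M$. They define vector fields on $M_{\rm reg}$, denoted by $R_i$ and $L_i$ respectively. Since $M$ is normal, sections of $K_M^{-m}$ on $M$ are the same as sections on $M_{\rm reg}$. Thus
$$s:=R_1\wedge\dots\wedge R_n\in H^0(M,K_M^{-1}).$$
On $G$ this section has no zero and is dual to the Haar form. We put
$$a_D:=\ord_Ds\geq0,\qquad a(M):=\max_Da_D,$$
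where $D$ runs over the boundary divisors.

\subsection{Singular K\"ahler-Einstein metrics}
Take $\ell$ such that $K_M^{-\ell}$ is a very ample line bundle, and complete $\sigma_0=s^\ell$ to a basis $\{\sigma_i\}$ of its sections. Let
$$\omega_0=\frac{\sqrt{-1}}{\ell}\,\partial\bar\partial\log\sum_i|\sigma_i|^2,\qquad V=\int_M\omega_0^n.$$
Let $h_0$ be a Ricci potential of $\omega_0$, that is, a smooth function on $M_{\rm reg}$ with ${\rm Ric}(\omega_0)=\omega_0+\sqrt{-1}\partial\bar\partial h_0$. For an $\omega_0$-psh function $\varphi$, write $\omega_\varphi=\omega_0+\sqrt{-1}\partial\bar\partial\varphi$. As in \cite{BBEGZ,LL}, a \emph{(singular) K\"ahler-Einstein metric} is a current $\omega_\varphi$ of full Monge-Amp\`ere mass with $\omega_\varphi^n=e^{h_0-\varphi}\omega_0^n$. This notion does not depend on the choice of $\omega_0$.

If $\varphi$ is bounded, each $\omega_\varphi^j\wedge\omega_0^{n-j}$ is a positive measure of mass $V$, and the \emph{Ding functional} is
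\begin{align}\label{ding}
F(\varphi)=\frac1{(n+1)V}\sum_{j=0}^n\int_M(-\varphi)\,\omega_\varphi^j\wedge\omega_0^{n-j}-\log\int_Me^{h_0-\varphi}\omega_0^n.
\end{align}

\begin{theo}[{\cite[Section 3 and Theorem 4.8]{BBEGZ}}]\label{minimum}
A $\mathbb Q$-Fano variety with a (singular) K\"ahler-Einstein metric has klt singularities, and the potential of the metric minimizes $F$ among potentials of finite energy. In particular, $F$ is bounded from below on the set of bounded $\omega_0$-psh functions.
\end{theo}

\section{Compactifications with bounded pole order}
We first describe the poles of functions along a boundary divisor $D$.

\begin{lem}\label{valuation}
There is an additive map $u_D:\mathfrak X_+\to\mathbb Z_{\geq0}$ such that every nonzero $f=\sum f_\lambda\in\mathbb C[G]$, with $f_\lambda\in E_\lambda$, satisfies
\begin{align}\label{order}
\ord_Df=-\max\{u_D(\lambda)\mid f_\lambda\neq0\}.
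\end{align}
\end{lem}

\begin{proof}
Since $D$ is stable, $\{f\mid\ord_Df\geq j\}$ is a $G\times G$-submodule of $\mathbb C[G]$ for every $j$. By \eqref{PW} it is a sum of some of the $E_\lambda$. Therefore $\ord_D$ takes a single value $-u_D(\lambda)$ on $E_\lambda\setminus\{0\}$, and \eqref{order} holds.

Let $x\in V_\lambda$ and $x'\in V_\mu$ be highest weight vectors. Then $x\otimes x'$ is a highest weight vector of weight $\lambda+\mu$. By \eqref{coefficient}, the product of two nonzero functions $\eta(gx)\in E_\lambda$ and $\eta'(gx')\in E_\mu$ lies in $E_{\lambda+\mu}$. Hence $u_D$ is additive.

Finally, $\det(g|_{V_\lambda})$ is a character of $G$, so it equals $1$. It is also a sum of products of $\dim V_\lambda$ elements of $E_\lambda$. Thus $0=\ord_D1\geq-\dim V_\lambda\cdot u_D(\lambda)$, which gives $u_D(\lambda)\geq0$.
\end{proof}

\begin{lem}\label{two-rho}
We have $u_D(2\rho)\leq a_D$.
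\end{lem}

\begin{proof}
Write $\Ad_g\xi_i=\sum_jc_{ji}(g)\xi_j$. From $g\exp(t\xi_i)=\exp(t\Ad_g\xi_i)g$ we get $L_i=\sum_jc_{ji}R_j$ on $G$. Hence
$$L_1\wedge\dots\wedge L_d\wedge R_{d+1}\wedge\dots\wedge R_n=\Delta\cdot s,\qquad\Delta:=\det(c_{ji})_{1\leq i,j\leq d}.$$
The left side is regular on $M_{\rm reg}$, so $\ord_D\Delta\geq-a_D$.

The vector $x=\xi_1\wedge\dots\wedge\xi_d\in\bigwedge^d\mathfrak g$ is a highest weight vector of weight $2\rho$, and $\Delta(g)$ is the coefficient of $x$ in $gx$. By \eqref{coefficient}, $\Delta\in E_{2\rho}$. Since $\Delta(1)=1$, it is nonzero, and $\ord_D\Delta=-u_D(2\rho)$.
\end{proof}

\begin{prop}\label{finite}
For every $k$, only finitely many $\mathbb Q$-Fano $G$-compactifications satisfy $a(M)\leq k$.
\end{prop}

\begin{proof}
Let $\varpi_1,\dots,\varpi_r$ be the fundamental weights, and fix $N\geq1$ with all $N\varpi_i\in\mathfrak X_+$. Since $\rho=\sum\varpi_i$, the two lemmas give
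$$2\sum_iu_D(N\varpi_i)=Nu_D(2\rho)\leq Nk.$$
So there are finitely many possibilities for the non-negative integers $u_D(N\varpi_i)$. They determine $u_D$, because $Nu_D(\lambda)=\sum m_iu_D(N\varpi_i)$ for $\lambda=\sum m_i\varpi_i\in\mathfrak X_+$. Hence all pairs $(u_D,a_D)$ lie in a finite set $S$ that depends only on $G$ and $k$.

A section of $K_M^{-m}$ over $G$ has the form $fs^m$ with $f\in\mathbb C[G]$. By normality, it extends to $M$ exactly when $\ord_Df\geq-ma_D$ for every boundary divisor $D$. By \eqref{order},
$$H^0(M,K_M^{-m})=\bigoplus_{\lambda:\ u_D(\lambda)\leq ma_D\ \forall D}E_\lambda\,s^m.$$
The section $s|_G$ does not depend on $M$. So the subset $\{(u_D,a_D)\}_D$ of $S$ determines $\bigoplus_{m\geq0}H^0(M,K_M^{-m})$ as a graded $G\times G$-subalgebra of $\mathbb C[G][s]$. Since $-K_M$ is ample, $M$ is equivariantly isomorphic to the ${\rm Proj}$ of this algebra. There are thus at most $2^{|S|}$ possibilities for $M$.
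\end{proof}

\section{Estimate of the pole order}

\begin{prop}\label{bound}
If $M$ admits a (singular) K\"ahler-Einstein metric, then $a(M)\leq n+1$.
\end{prop}

\begin{proof}
Let $D$ be a boundary divisor with $a:=a_D>0$. Since $\sigma_0=s^\ell$, the function
$$\psi:=\frac1\ell\log\frac{|\sigma_0|^2}{\sum_i|\sigma_i|^2}\leq0$$
is $\omega_0$-psh and finite on $G$. We evaluate $F$ at the bounded $\omega_0$-psh functions $\psi_t:=\max\{\psi,-t\}$ as $t\to+\infty$.

We have $0\leq-\psi_t\leq t$. So each of the $n$ integrals with $j\geq1$ in \eqref{ding} is at most $tV$. The integral with $j=0$ is $o(t)$ by dominated convergence, because $\psi_t/t\to0$ on $G$. The first term of $F(\psi_t)$ is therefore at most $\frac n{n+1}t+o(t)$.

For the second term, recall that $M$ is smooth at a general point of $D$. Choose a closed unit polydisc $U\subset M_{\rm reg}$ around such a point, with coordinates in which $D\cap U=\{z_1=0\}$. On $U$ the measure $e^{h_0}\omega_0^n$ is comparable to Lebesgue measure, and $\psi\leq a\log|z_1|^2+C$ for some $C\geq0$. The set $U\cap\{|z_1|^2\leq e^{-t/a}\}$ has Lebesgue measure $\pi^ne^{-t/a}$, and $\psi_t\leq-t+C$ on it. Hence, with $c>0$ independent of $t$,
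$$\int_Me^{h_0-\psi_t}\omega_0^n\geq c\,e^{t-t/a}.$$

Together the two estimates give
$$F(\psi_t)\leq\Big(\frac1a-\frac1{n+1}\Big)t+o(t).$$
The left side is bounded from below by Theorem \ref{minimum}. Thus $a\leq n+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Proposition \ref{bound} with Proposition \ref{finite} for $k=n+1$.
\end{proof}

\begin{rem}
The argument of \cite{LL} also covers K-semistable compactifications, and Proposition \ref{finite} recovers this case as well. If $M$ is a K-semistable $\mathbb Q$-Fano variety, then $(M,\frac1{n+1}B)$ is log canonical for every effective $B\sim_{\mathbb Q}-K_M$ \cite[Theorem 3.5]{FO}. Taking $B={\rm div}(s)$ gives $a(M)\leq n+1$ again.
\end{rem}

\section{The case of $SO_4(\mathbb C)$}
For $G=SO_4(\mathbb C)$ we have $n=6$, $\mathfrak X_+=\{(x,y)\in\mathbb Z^2\mid x\geq|y|\}$ and $2\rho=(2,0)$. By Lemma \ref{valuation}, $u_D(x,y)=px+qy$ with integers $|q|\leq p$. If $M$ is K\"ahler-Einstein, Lemma \ref{two-rho} and Proposition \ref{bound} give $2p\leq7$, that is, $p\leq3$. This is the range searched by computer in \cite[Section 5]{LL}. We do not repeat that search, which plays no role in Theorem \ref{main}.

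\end{document}
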